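\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Two solutions of an epitaxial growth equation]{An elementary proof of multiplicity for a fourth order elliptic problem from epitaxial growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Epitaxial growth, biharmonic equation, Hessian determinant, multiplicity of solutions.\\ \indent 2020 {\it MSC: 35J40, 35J35, 35G30.}}


\begin{abstract}
Escudero and Peral proved that the Dirichlet problem for
$$\Delta^2u=\det(D^2u)+\lambda f\quad\text{in }\Omega\subset\mathbb{R}^2,\qquad f\in L^1(\Omega),$$
has at least two solutions when $\lambda$ is small. We give a short proof that needs no minimax theorem, Palais--Smale sequence or Hardy space. One solution is the fixed point of a contraction. The other is obtained by adding to it a multiple of a maximizer of a cubic form on an ellipsoid. The same proof gives two solutions under Navier conditions.
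\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb{R}^2$ be a smooth bounded domain, $f\in L^1(\Omega)$ and $\lambda\ge0$. The subject of this note is the equation
\begin{equation}\label{eq}
\Delta^2u=\det(D^2u)+\lambda f\quad\text{in }\Omega,
\end{equation}
together with either the Dirichlet conditions
\begin{equation}\label{dir}
u=\frac{\partial u}{\partial n}=0\quad\text{on }\partial\Omega
\end{equation}
or the Navier conditions
\begin{equation}\label{nav}
u=\Delta u=0\quad\text{on }\partial\Omega .
\end{equation}
It describes the steady states of a model of {\it epitaxial growth}, in which $u$ is the height of a thin film and $\lambda f$ is the rate of deposition.

The main theorem of C. Escudero and I. Peral \cite[Theorem 3.4]{EP} states that the Dirichlet problem has at least two solutions for all small $\lambda>0$. They set up the energy with the help of Hardy space results, and minimize a truncation of it to get one solution. The other comes from Ekeland's version of the {\it mountain pass theorem} \cite{AR}, once Palais--Smale sequences have been shown to be bounded and compact. The extensions to inhomogeneous boundary data in \cite{EGP} and to polyharmonic $k$-Hessian equations in \cite{E} also rest on the mountain pass theorem.

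Our proof uses instead that the equation is quadratic. The contraction principle gives a small solution $u_0$. The equation for $v=u-u_0$ then has only a linear term and a quadratic term, so it suffices to solve it up to a multiplier, which a dilation of $v$ removes. For this we maximize a weakly continuous function on a ball.

The argument only needs the functions involved to vanish on $\partial\Omega$, so it covers \eqref{nav} as well. The Navier problem is treated as nonvariational in \cite{EP,E}, and one solution is obtained in \cite[Theorem 4.2]{EP}. To our knowledge a second one was known only in the radial case \cite{EHPT}; see also the survey \cite{EGHPT}.

Each ingredient has earlier sources. The contraction argument is standard and is applied to \eqref{eq} in \cite[Section 4]{EP}. Lemma \ref{sym} and the compactness it implies are classical for von K\'arm\'an plates \cite{B,CL}. Translating by a first solution, and scaling out a multiplier, are familiar devices for second order equations \cite{CR,BN}. The closest work is that of Escudero, Gazzola and Peral \cite[Section 2]{EGP}. For $f=0$ they express the mountain pass level through the extremal problem that we use. For $f\neq0$ they translate by the solution of the {\it linear} problem, which leaves a source term, and apply the mountain pass theorem. Finally, Sta\'nczy \cite{S} finds two solutions of abstract quadratic equations under the same smallness condition as ours, by Krasnosel'skii's theorem. He assumes that the nonlinearity is coercive on an invariant cone, whereas we use its symmetry. What we add is the combination of these ideas, which removes critical point theory from the proof.

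Section \ref{prelim} fixes the setting and proves the one identity that we need. Section \ref{main} proves the theorem, and then checks that the two solutions are a local minimum and a mountain pass point, as in \cite{EP}. Section \ref{further} contains two remarks.

\section{Preliminaries. The trilinear form}\label{prelim}

Put $X=W^{2,2}_0(\Omega)$ in the case \eqref{dir} and $X=W^{2,2}(\Omega)\cap W^{1,2}_0(\Omega)$ in the case \eqref{nav}, with
$$(u,v)=\int_\Omega\Delta u\,\Delta v,\qquad \|u\|=\|\Delta u\|_2 .$$
We use three textbook facts \cite{AF,GGS}.
\begin{itemize}
\item On $X$ the norm $\|\cdot\|$ is equivalent to that of $W^{2,2}(\Omega)$.
\item $W^{2,2}(\Omega)$ embeds compactly in $C(\overline\Omega)$ and continuously in $W^{1,4}(\Omega)$.
\item $C^\infty(\overline\Omega)$ is dense in $W^{2,2}(\Omega)$.
\end{itemize}
Writing $x,y$ for the coordinates in the plane, define
$$T(u,v,w)=\frac12\int_\Omega\big(u_{xx}v_{yy}+u_{yy}v_{xx}-2u_{xy}v_{xy}\big)\,w,$$
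so that $T(u,u,w)=\int_\Omega\det(D^2u)\,w$. By H\"older's inequality there are positive constants $C$, $K$, $F$ such that, for $u,v,w\in X$,
\begin{equation}\label{bound}
|T(u,v,w)|\le C\|u\|\,\|v\|\,\|w\|_\infty\le K\|u\|\,\|v\|\,\|w\|,\qquad
\Big|\int_\Omega fw\Big|\le F\|w\| .
\end{equation}
Solutions are understood in the usual weak sense: $u\in X$ and
\begin{equation}\label{weak}
(u,w)=T(u,u,w)+\lambda\int_\Omega fw\qquad\text{for all }w\in X .
\end{equation}
In the Navier case, $\Delta u=0$ is the natural boundary condition contained in \eqref{weak}.

\begin{lemma}\label{sym}
On $X$, the form $T$ is symmetric in its three arguments.
\end{lemma}

\begin{proof}
Symmetry in $u,v$ is clear. For $u,v\in C^\infty(\overline\Omega)$ we have
$$u_{xx}v_{yy}+u_{yy}v_{xx}-2u_{xy}v_{xy}=(u_{yy}v_x-u_{xy}v_y)_x+(u_{xx}v_y-u_{xy}v_x)_y .$$
Multiply by $w\in X$ and integrate by parts. Since $w=0$ on $\partial\Omega$,
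\begin{equation}\label{parts}
2\,T(u,v,w)=\int_\Omega\big[u_{xy}(v_xw_y+v_yw_x)-u_{yy}v_xw_x-u_{xx}v_yw_y\big].
\end{equation}
For fixed $w$, both sides are continuous in $u,v\in W^{2,2}(\Omega)$ by the embeddings above. Hence \eqref{parts} holds for all $u,v,w\in X$, and its right side is symmetric in $v,w$.
\end{proof}

\section{Existence and multiplicity for the Dirichlet and Navier conditions}\label{main}

\subsection{The cubic term}

Let $G(u)=T(u,u,u)=\int_\Omega u\det(D^2u)$. By Lemma \ref{sym},
\begin{equation}\label{deriv}
\frac{d}{dt}G(u+tw)\Big|_{t=0}=3\,T(u,u,w),\qquad u,w\in X .
\end{equation}

\begin{lemma}\label{cubic}
$G$ is sequentially weakly continuous on $X$ and takes a positive value.
\end{lemma}

\begin{proof}
If $u_k\rightharpoonup u$ in $X$, then $\|u_k\|$ is bounded and $\|u_k-u\|_\infty\to0$. By Lemma \ref{sym} and \eqref{bound},
$$G(u_k)-G(u)=T(u_k,u_k,u_k-u)+T(u_k,u,u_k-u)+T(u,u,u_k-u)\longrightarrow0 .$$
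Next, take $u\in C_0^\infty(\Omega)$ equal to $x^2+y^2$ on some disc, and a nonzero test function $w\ge0$ supported in that disc. Then $T(u,u,w)=4\int_\Omega w>0$, so $G\not\equiv0$ by \eqref{deriv}. Being odd, $G$ takes a positive value.
\end{proof}

\subsection{The multiplicity theorem}

\begin{theorem}\label{thm}
Let $\Omega\subset\mathbb{R}^2$ be a smooth bounded domain and $f\in L^1(\Omega)$. Impose either \eqref{dir} or \eqref{nav}, and set $\lambda_0=1/(4KF)$, with $K$ and $F$ as in \eqref{bound}. Then \eqref{eq} has at least two solutions for every $0\le\lambda<\lambda_0$.
\end{theorem}

\begin{proof}
Put $r=2\lambda F$ and $\theta=2Kr=\lambda/\lambda_0<1$.

\smallskip
{\it Step 1.- There is a solution $u_0$ with $\|u_0\|\le r$.}

For $u\in X$, the Riesz theorem gives $\Phi(u)\in X$ such that $(\Phi(u),w)$ is the right side of \eqref{weak} for all $w\in X$. Note that $(\Phi(u)-\Phi(v),w)=T(u+v,u-v,w)$. So if $\|u\|,\|v\|\le r$, then \eqref{bound} yields
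$$\|\Phi(u)\|\le Kr^2+\frac r2\le r,\qquad \|\Phi(u)-\Phi(v)\|\le\theta\|u-v\| .$$
By the contraction principle, $\Phi$ has a fixed point $u_0$ with $\|u_0\|\le r$, and $u_0$ solves \eqref{weak}.

\smallskip
{\it Step 2.- There is a solution $u_*\ne u_0$.}

Subtracting the equation for $u_0$, we see that $u_0+v$ solves \eqref{weak} if and only if
\begin{equation}\label{hom}
a(v,w):=(v,w)-2\,T(u_0,v,w)=T(v,v,w)\qquad\text{for all }w\in X .
\end{equation}
The bilinear form $a$ is bounded and symmetric, and $a(v,v)\ge(1-\theta)\|v\|^2$. Thus $\|v\|_a=a(v,v)^{1/2}$ is an equivalent Hilbert norm on $X$, and its closed unit ball is weakly sequentially compact. By Lemma \ref{cubic}, $G$ attains its maximum $M$ over this ball at some point $e$, and $M>0$. By homogeneity,
\begin{equation}\label{ineq}
G(v)\le M\|v\|_a^3\qquad\text{for all }v\in X .
\end{equation}
Taking $v=e$ shows that $\|e\|_a=1$. For any $w\in X$, the function
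$$t\mapsto M\|e+tw\|_a^3-G(e+tw)$$
is therefore nonnegative and vanishes at $t=0$. Its derivative there is zero, which by \eqref{deriv} means
$$M\,a(e,w)=T(e,e,w).$$
Dividing by $M^2$, we find that $v=e/M\neq0$ satisfies \eqref{hom}. Hence $u_*=u_0+e/M$ is a second solution.
\end{proof}

\subsection{The energy of the two solutions}

The proof in \cite{EP} also describes the solutions in terms of the energy
$$J_\lambda(u)=\frac12\|u\|^2-\frac13G(u)-\lambda\int_\Omega fu ,$$
whose critical points in $X$ are, by \eqref{deriv}, the solutions of \eqref{weak}. This description is not needed for Theorem \ref{thm}, but it can be read off from our construction.

\begin{proposition}
The solution $u_0$ is a strict local minimum of $J_\lambda$. The point $u_1=u_0+2e/M$ satisfies $J_\lambda(u_1)<J_\lambda(u_0)$, and
$$J_\lambda(u_*)=J_\lambda(u_0)+\frac1{6M^2}=\min_\gamma\max_{t\in[0,1]}J_\lambda(\gamma(t)),$$
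where $\gamma$ ranges over the continuous paths in $X$ from $u_0$ to $u_1$. If $f\ne0$ and $\lambda>0$ is small, then $J_\lambda(u_0)<0<J_\lambda(u_*)$.
\end{proposition}

\begin{proof}
Let $p(s)=s^2/2-Ms^3/3$ for $s\ge0$. Expanding around the solution $u_0$ and using \eqref{ineq}, we get
\begin{equation}\label{taylor}
J_\lambda(u_0+v)-J_\lambda(u_0)=\frac12\|v\|_a^2-\frac13G(v)\ge p(\|v\|_a),
\end{equation}
with equality for $v=se$, $s\ge0$. The function $p$ is positive on $(0,1/M]$, attains its maximum $1/(6M^2)$ at $1/M$, and is negative at $2/M$. Every path from $u_0$ to $u_1$ meets the sphere $\|u-u_0\|_a=1/M$, and along the segment from $u_0$ to $u_1$ the energy is largest at $u_*$. This proves all but the last assertion.

As $\lambda\to0$ we have $\|u_0\|_a\to0$ and $J_\lambda(u_0)\to0$, while $M\le K(1-\theta)^{-3/2}$ stays bounded. So $J_\lambda(u_*)>0$ and $\|u_0\|_a\le1/M$ for small $\lambda$. If $\lambda f\neq0$, then $u_0\ne0$, and \eqref{taylor} with $v=-u_0$ gives $J_\lambda(u_0)<J_\lambda(0)=0$.
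\end{proof}

\section{Further remarks}\label{further}

\subsection{The Lagrangian and the Navier conditions}

In \cite{EP} the cubic part of the energy is written as $\int_\Omega u_xu_yu_{xy}$. If $u$ is smooth and vanishes on $\partial\Omega$, then \eqref{parts} and one more integration by parts give
$$\frac13G(u)=\int_\Omega u_xu_yu_{xy}-\frac13\int_{\partial\Omega}n_1^2\,n_2^2\Big(\frac{\partial u}{\partial n}\Big)^3ds,$$
where $n=(n_1,n_2)$ is the outer unit normal. By density, $J_\lambda$ is exactly the functional of \cite{EP} on $W^{2,2}_0(\Omega)$. On $W^{2,2}(\Omega)\cap W^{1,2}_0(\Omega)$ the two functionals differ by the boundary term. The obstruction noted in \cite[Remark 3.2]{EP} thus concerns the Lagrangian $u_xu_yu_{xy}$, and not the Navier problem itself.

\subsection{Larger values of $\lambda$}

Step 2 uses the smallness of $\lambda$ only to make $a$ coercive. So for any $\lambda$, a solution $u_0$ at which the second variation $a$ of the energy is coercive is accompanied by a second solution. We do not claim that $\lambda_0$ is optimal, and the argument does not locate the threshold for existence asked about in \cite[Section 5.1]{EP}.

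\end{document}
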